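\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:tile}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\vol}{vol}

\title{Small Nerve Models of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how few vertices a simplicial complex homotopy equivalent to the
$d$-torus can have. The smallest known examples have been the 1988
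triangulations of K\"uhnel and Lassmann, which have $2^{d+1}-1$ vertices and are
conjectured to be minimal among triangulations. We show that up to homotopy they
are exponentially far from minimal: the $d$-torus has a good cover by
$(\sqrt2+o(1))^d$ convex sets, and the nerve of this cover is a model with that
many vertices. The same construction gives lattice tilings of $\R^d$ in which a
tile touches only $(\sqrt2+o(1))^d$ others, whereas a centrally symmetric convex
tile touches at least $2^{d+1}-2$. Our nerves need not be manifolds, so the
conjecture for triangulations remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A basic problem in combinatorial topology is to find the smallest simplicial
description of a given space $X$. There are two standard measures of size. One is
$\Delta(X)$, the least number of vertices of a simplicial complex homeomorphic to
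$X$. The other is the \emph{covering type} $\ct(X)$ of Karoubi and Weibel
\cite{KW}. It was defined using good covers, and it equals the least number of
vertices of a simplicial complex homotopy equivalent to $X$ \cite{GMP}.

Clearly $\ct(X)\le\Delta(X)$. The two numbers agree for every closed surface but
the orientable one of genus two \cite{BM}. In high dimensions, the main lower
bounds on $\Delta(X)$ are really lower bounds on $\ct(X)$. This is so for the
cup-length bounds \cite{AM,GMP} and for the recent Morse-theoretic bounds of
Frick, Hosseini, Myzelev, Narnapatti, and Vasileuski \cite{FHMNV}.

\subsection{Small Models of Tori}
K\"uhnel and Lassmann \cite{KL} triangulated the $d$-torus $T^d$ with
$2^{d+1}-1$ vertices. Their complex is a quotient of a periodic triangulation of
$\R^d$ in which each vertex has $2^{d+1}-2$ neighbors. These neighbors must stay
distinct in the quotient, so no smaller quotient is simplicial. It is conjectured
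that $\Delta(T^d)=2^{d+1}-1$ for all $d$; see \cite{Lutz}. The case $d=2$ is
classical, and there $\ct(T^2)=7$ as well \cite{KW}. The case $d=3$ was recently
proved by Lee, Lim, and Nevo \cite{LLN}.

For real projective space the analogous bound of $2^{d+1}-1$ was overturned by
Adiprasito, Avvakumov, and Karasev \cite{AAK}, and the true order is now known to
be $\exp(\Theta(\sqrt d))$ \cite{FHMNV}. For the torus, the lower bound was
recently raised from quadratic to superpolynomial \cite{FHMNV}. To our knowledge
the upper bound has not been improved, even up to homotopy, so the state of the
art is
\begin{equation}\label{eq:known}
\exp(\Omega(\sqrt d))\ \le\ \ct(T^d)\ \le\ \Delta(T^d)\ \le\ 2^{d+1}-1 .
\end{equation}

\subsection{Contributions}
We ask whether the K\"uhnel--Lassmann complexes are minimal up to homotopy. Our
main result says that they are not, by an exponential factor.

\begin{theorem}\label{thm:main}
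For every $\epsilon>0$ and all sufficiently large $d$, some flat $d$-torus has a
good cover by at most $(\sqrt2+\epsilon)^d$ sets, each the injective image of an
open convex subset of $\R^d$. Hence $\ct(T^d)\le(\sqrt2+o(1))^d$.
\end{theorem}

\begin{corollary}\label{cor:barrier}
For every $\epsilon>0$ and all sufficiently large $d$, either
$\Delta(T^d)<2^{d+1}-1$ or $\Delta(T^d)/\ct(T^d)\ge(\sqrt2-\epsilon)^d$.
\end{corollary}

The corollary is immediate from the theorem. It shows that the minimality
conjecture cannot be proved in high dimensions by any argument that sees only the
homotopy type of the complex.

Our second result concerns lattice tilings. Call $K+\lambda$ a \emph{neighbor} of
a compact tile $K$ if $\lambda$ is a non-zero lattice vector and
$K\cap(K+\lambda)\neq\emptyset$. If $K=-K$ is convex, a classical parity argument
gives at least $2^{d+1}-2$ neighbors. Indeed, each non-zero class of the lattice
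modulo $2$ contains some $\lambda$ with $\pm\lambda/2\in K$. Without convexity
this bound fails.

\begin{theorem}\label{thm:tile}
For every $\epsilon>0$ and all sufficiently large $d$, some finite union of cubes
tiles $\R^d$ by lattice translations and has at most $(\sqrt2+\epsilon)^d$
neighbors.
\end{theorem}

\begin{remark}
The nerve in Theorem~\ref{thm:main} need not be a manifold. So we do not decide
the minimality conjecture for triangulations, and we do not improve the lower
bound in \eqref{eq:known}. The tile in Theorem~\ref{thm:tile} need not be
connected.
\end{remark}

The approach has a parallel in Lesnick and McCabe's work on subdivision bifiltrations
\cite{LM}. They replace a very large complex by the nerve of a small cover with
contractible intersections. When metric balls intersect in too complicated a
pattern, they substitute convex polytopes whose pattern can be controlled. We do
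the same on a torus, altering the balls so that each pair of sets meets in at
most one piece.

In brief, we scatter unit balls at random in $\R^d/\Lambda$. For all pairwise
intersections to be connected, one would expect to need a torus as large as a
ball of radius $2$, and hence about $2^d$ balls. But when two high-dimensional
unit balls share a typical point, their centers are only about $\sqrt2$ apart. We
therefore use a torus as large as a ball of radius $\sqrt2$. For each pair of
balls we keep at most one component of the intersection, and we remove the others
by cutting both balls with hyperplanes. The cuts preserve convexity, and the work
is to show that the sets still cover. The perpendicular bisector is not always
the right cut, so we sometimes tilt it toward a lattice vector.

\begin{remark}
Several other ingredients are borrowed. Covering by random translates goes back
to Rogers \cite{Rogers}. Poltyrev \cite{Poltyrev} showed that a good lattice can
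decode typical noise well beyond its packing radius. Lemma~\ref{lem:lattice}
combines Loeliger's random lattices \cite{Loeliger} with the list-decoding
argument of Zyablov and Pinsker \cite{ZP}; see \cite{ZV} for results of this
kind. A square-root saving in the number of vertices also appears in work of
Frick and Superdock \cite{FS}, who realize $\Z^d$ as a fundamental group with
$O(d)$ vertices.
\end{remark}

\begin{question}
Is $\ct(T^d)=(\sqrt2+o(1))^d$? Is $\Delta(T^d)\le c^d$ for some $c<2$ and all
large $d$?
\end{question}

\subsection*{Outline}
Section~\ref{sec:prelim} recalls the nerve theorem, records three volume
estimates, and constructs the lattice. Section~\ref{sec:rules} defines the convex
sets and gives a criterion for them to cover. Section~\ref{sec:long} treats the
bisector cuts and proves Theorem~\ref{thm:tile}. Section~\ref{sec:short} treats
the tilted cuts and proves Theorem~\ref{thm:main}.

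\section{Preliminaries}\label{sec:prelim}

We write $B(x,b)\subset\R^d$ for the closed Euclidean ball of radius $b$ about
$x$, and put $B=B(0,1)$ and $t_+=\max(t,0)$. Fix $\delta\in(0,1/10]$ and set
\[
\rho=\sqrt{2+\delta},\qquad \eta=1/d .
\]
Throughout, $d$ is large and all parameters other than $d$ and $\eta$ are fixed.
A quantity is \emph{negligible} if it is at most $e^{-cd}$ for some $c>0$
depending only on those parameters. Multiplying by $e^{o(d)}$ preserves
negligibility. In expressions $\Pr_p[\,\cdot\,]$, the point $p$ is uniform in $B$.

\subsection{Good Covers}
A finite open cover is \emph{good} if every non-empty intersection of its members
is contractible. Its \emph{nerve} has one vertex for each member, and one simplex
for each subfamily with a common point.

\begin{theorem}[{\cite[Corollary 4G.3]{Hatcher}}]\label{thm:nerve}
A paracompact space is homotopy equivalent to the nerve of any good cover of it.
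\end{theorem}

\subsection{Caps and Lenses}

\begin{lemma}\label{lem:caps}\mbox{}
\begin{itemize}
\item[(i)] If $|u|=1$ and $s\ge0$, then $\{x: |x|^2\le W,\ \ip xu\ge s\}$ has
volume at most $(W-s^2)_+^{d/2}\vol B$.
\item[(ii)] If $|w|\le3$, $\ip wn>0$, and $|n-w|\le\kappa$, then
\[
\Pr_p\big[\ip{2p+w}{n}\le2\eta|n|\big]\le
\big(1-\tfrac14|w|^2+\tfrac14\kappa^2+3\eta\big)_+^{d/2}.
\]
If instead $|w|>3$ and $n=w$, then no $p\in B$ satisfies the inequality in
brackets.
\item[(iii)] If $y=|q|^2-1-\delta$ is positive, then
\[
\Pr_p\big[|p-q|\le\rho\big]\le\Big(1-\frac{y^2}{4|q|^2}\Big)_+^{d/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every point of the set satisfies $|x-su|^2\le W-s^2$.

(ii) Let $s=\ip wn/(2|n|)$, so that $0<s\le|w|/2$. The event says that
$\ip{-p}{n/|n|}\ge s-\eta$. This is impossible if $s=|w|/2>3/2$. The distance from
$w$ to the line $\R n$ is at most $\kappa$, so $4s^2\ge|w|^2-\kappa^2$. For
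$|w|\le3$ we have $(s-\eta)_+^2\ge s^2-2\eta s\ge s^2-3\eta$. Now apply (i).

(iii) Let $t=y/(2|q|^2)\in(0,1)$. If $|p|\le1$ and $|p-q|\le\rho$, then
\begin{align*}
|p-tq|^2&=(1-t)|p|^2+t|p-q|^2-t(1-t)|q|^2\\
&\le1-ty+t^2|q|^2=1-\frac{y^2}{4|q|^2}.\qedhere
\end{align*}
\end{proof}

\subsection{A Lattice Without Clusters}
Let $G=d^{-2}\Z^d$.

\begin{lemma}\label{lem:lattice}
Fix $1<R<R'<2$. For all large $d$ there is a lattice $\Lambda\subset G$ of index
$e^{O(d\log d)}$ such that
\begin{itemize}
\item[(i)] $\det\Lambda\le e^{o(d)}(R')^d\vol B$,
\item[(ii)] $|\lambda|>R$ for every non-zero $\lambda\in\Lambda$,
\item[(iii)] $|\Lambda\cap B(x,b)|\le e^{o(d)}\max(1,b/R)^d$, uniformly over all
$x\in\R^d$ and $b\le4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=d^{2d}\vol B$. Comparing volumes of grid cubes, for $1\le b\le5$ we get
\[
|G\cap B(0,b)|\le(b+d^{-3/2})^dV\le2b^dV .
\]
Choose a prime $r$ with $10d^2<r\le20d^2$. Then distinct points of $G$ in a ball
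of radius $5$ are distinct modulo $rG$. Let $m$ be the least integer with
$r^m\ge(R')^dV$. Let $H$ be a uniformly random $m\times d$ matrix over
$\mathbb F_r$, and put
\[
\Lambda=\{d^{-2}z: z\in\Z^d,\ Hz\equiv0 \bmod r\}.
\]
The index of $\Lambda$ in $G$ is at most $\min(r^m,r^d)$. This gives the bound on
the index, and also (i).

Any $k$ points of $G$ that are linearly independent modulo $rG$ all lie in
$\Lambda$ with probability $r^{-mk}$. Taking $k=1$ shows that (ii) fails with
probability at most $2(R/R')^d$.

For (iii), consider the radii $b_j=R+j/d\le5$, where $j\ge0$. Partition each set
$G\cap B(0,b_j)$ into at most $3(b_j/R)^d$ parts of size at most $2R^dV$. Let
$k=\lceil\log^2d\rceil$. Suppose that $S$ is a part, $g\in G$, and $g+S$ contains
more than $r^{k-1}$ points of $\Lambda$. These points are distinct modulo $rG$, so
some $k$ of them are independent. Hence this event has probability at most
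\[
(2R^dVr^{-m})^k\le\big(2(R/R')^d\big)^k=e^{-\Omega(d\log^2d)}.
\]
It depends on $g$ only modulo $rG$, so there are only $e^{O(d\log d)}$ such
events. We may therefore fix $H$ so that (ii) holds and none of them occurs.

Finally, let $R\le b\le4$. Any ball $B(x,b)$ lies in some $B(g,b_j)$ with $g\in G$
and $b_j\le b+2/d$. So it contains at most $3e^2r^{k-1}(b/R)^d$ points of
$\Lambda$, and $r^{k-1}=e^{o(d)}$. The case $b<R$ follows from the case $b=R$.
\end{proof}

From now on $\Lambda$ is such a lattice, with $R^2\ge1+3\delta$. Let $L$ be a
coset of $\Lambda$, and let $f\ge0$ be a function on a set $Q\subset L\cap B(0,3)$.
Grouping the points of $Q$ into shells of width $1/d$ and applying (iii) gives
\begin{equation}\label{eq:sum}
\sum_{q\in Q}f(q)^{d/2}\le e^{o(d)}\,
\max_{q\in Q}\Big(\max\big(1,|q|^2/R^2\big)\,f(q)\Big)^{d/2}.
\end{equation}

\section{Covers from Separation Rules}\label{sec:rules}

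\subsection{Cell Construction}

\begin{definition}\label{def:rule}
A \emph{separation rule} consists of a Borel set $\A=-\A$ contained in the open
ball of radius $\rho$ about $0$, together with an odd Borel map
$n\colon\R^d\setminus\A\to\R^d$, such that
\begin{itemize}
\item $\A$ contains every $\lambda\in\Lambda$ with $|\lambda|<\rho$, and in
particular contains $0$,
\item $\ip{w}{n(w)}>0$ for all $w\notin\A$,
\item $n(w)=w$ whenever $|w|\ge\rho$.
\end{itemize}
\end{definition}

Let $P$ be a finite union of cosets of $\Lambda$. The \emph{cell} of $p\in P$ is
the set $C_p$ of all $x\in\R^d$ such that $|x-p|<2$ and
\begin{equation}\label{eq:cell}
\ip{p+q-2x}{n(q-p)}>0\quad\text{for all $q\in P$ with $q-p\notin\A$}.
\end{equation}
Let $\pi\colon\R^d\to\R^d/\Lambda$ be the projection.

\begin{lemma}\label{lem:cells}\mbox{}
\begin{itemize}
\item[(i)] Each $C_p$ is open and convex, $C_{p+\lambda}=C_p+\lambda$ for
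$\lambda\in\Lambda$, and $C_p\cap C_q=\emptyset$ unless $q-p\in\A$.
\item[(ii)] Suppose that the cells cover $\R^d$ and that $\A$ meets each coset of
$\Lambda$ at most once. Then $\pi$ is injective on each cell, and the non-empty
sets $\pi(C_p)$, for $p\in P/\Lambda$, form a good cover of $\R^d/\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $|q-p|\ge4$, then the inequality in \eqref{eq:cell} follows from
$|x-p|<2$. So $C_p$ is the intersection of an open ball with finitely many open
half-spaces. Equivariance is clear. If $q-p\notin\A$, then because $n$ is odd,
$C_p$ and $C_q$ lie on opposite sides of a hyperplane.

(ii) Since $\A\cap\Lambda=\{0\}$, each cell is disjoint from its other
translates. Thus $\pi$ restricts to a homeomorphism from $C_p$ onto an open set.
Consider $p_0,\dots,p_k\in P$. For each $i\ge1$, at most one $\lambda_i\in\Lambda$
satisfies $p_i+\lambda_i-p_0\in\A$, and no other translate of $C_{p_i}$ can meet
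$C_{p_0}$. So $\bigcap_i\pi(C_{p_i})$ is either empty or the homeomorphic image of
the convex set $C_{p_0}\cap\bigcap_{i\ge1}C_{p_i+\lambda_i}$.
\end{proof}

\subsection{Random Sites}
We now give a condition under which the cells of a random $P$ cover $\R^d$.

\begin{definition}
Let $p\in B$ and $q\in\R^d$, and put $w=q-p$. We say that $q$ \emph{threatens} $p$
if $w\notin\A$ and
\[
\ip{p+q}{n(w)}\le2\eta|n(w)| .
\]
The threat is \emph{long} if $|w|\ge\rho$, and \emph{short} otherwise. The rule is
\emph{mild} if there is a negligible $\sigma$ such that
\begin{itemize}
\item[(M1)] $\Pr_p[\text{some point of $L$ threatens $p$}]\le\sigma$ for every
coset $L$ of $\Lambda$,
\item[(M2)] $\vol\{(p,q)\in B\times\R^d: q\text{ threatens }p\}\le\sigma(\vol B)^2$.
\end{itemize}
\end{definition}

If $p\in P\cap B$ is threatened by no point of $P$, then \eqref{eq:cell} shows
that $B(0,\eta)\subset C_p$.

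\begin{proposition}\label{prop:cover}
For a mild rule, there is a union $P$ of at most $e^{o(d)}(R')^d$ cosets of
$\Lambda$ such that each ball $B(\theta,\eta)$ with $\theta\in G$ is contained in
a cell. In particular, the cells cover $\R^d$.
\end{proposition}

\begin{proof}
We first deal with threats to a point by its own translates. Let
\[
S=\{p\in B: |p+\lambda|^2-|p|^2>2\eta|\lambda|\text{ for all }
\lambda\in\Lambda\setminus\{0\}\}.
\]
The map $\pi$ is injective on $S$. By Definition~\ref{def:rule}, no $p\in S$ is
threatened by a point of $p+\Lambda$. Lemma~\ref{lem:caps}(ii) with $n=w=\lambda$
gives
\[
\Pr_p[p\notin S]\le\sum_{0<|\lambda|\le3}\big(1-\tfrac14|\lambda|^2+3\eta\big)_+^{d/2}.
\]
We have $|\lambda|>R>1$ and $|\lambda|^2(1-\frac14|\lambda|^2)\le1$, so this sum is
negligible by \eqref{eq:sum}. Thus $\vol S\ge\frac12\vol B$.

Put $\alpha=\vol S/\det\Lambda\le1$ and $N=\lceil d^2/\alpha\rceil$. Then
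$N\le e^{o(d)}(R')^d$ and $N\alpha\le2d^2$. Let $P$ be the union of $N$
independent uniformly random cosets $L_1,\dots,L_N$. We will show that
$B(0,\eta)$ lies in a cell with probability $1-e^{-\Omega(d^2)}$. By translation
invariance, the same then holds for each $B(\theta,\eta)$. Since
$|G/\Lambda|=e^{O(d\log d)}$, a union bound finishes the proof.

Call an index $i$ a \emph{candidate} if $L_i$ contains a point $p_i\in S$. Say that
$j\ne i$ \emph{blocks} $i$ if $i$ is a candidate and some point of $L_j$ threatens
$p_i$. It suffices to find a candidate that is not blocked. The number of
candidates is binomial with mean at least $d^2$. By the Chernoff bound, it is less
than $3d$ with probability at most $e^{-d^2/8}$. Also, (M1) and (M2) give
\begin{equation}\label{eq:block}
\Pr[j\text{ blocks }i\mid L_j]\le4\sigma\alpha,\qquad
\Pr[j\text{ blocks }i]\le4\sigma\alpha^2 .
\end{equation}

Suppose that there are at least $3d$ candidates and that each candidate $i$ is
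blocked by some index $\varphi(i)$. Consider the graph with the edges
$\{i,\varphi(i)\}$. None of its subgraphs has more edges than vertices, so it is
$3$-colorable. Hence there is a set $I$ of $d$ candidates with
$\varphi(I)\cap I=\emptyset$.

Now fix a $d$-element set $I$ and a map $\varphi\colon I\to\{1,\dots,N\}\setminus I$
whose image has $s$ elements. Given $L_j$, the events that $j$ blocks $i$, for
$i\in\varphi^{-1}(j)$, are independent. If there are $k\ge1$ of them, then by
\eqref{eq:block} they all occur with probability at most $\alpha(4\sigma\alpha)^k$.
Different values of $j$ involve disjoint sets of cosets. So the probability that
$\varphi(i)$ blocks $i$ for all $i\in I$ is at most $\alpha^s(4\sigma\alpha)^d$.
There are at most $N^{d+s}d^d$ choices of $(I,\varphi)$ for each $s$. The total
probability is therefore at most
\[
\sum_{s=1}^d d^d(N\alpha)^{d+s}(4\sigma)^d\le d\,(16d^5\sigma)^d=e^{-\Omega(d^2)}.
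\qedhere
\]
\end{proof}

\section{Bisector Cuts and Lattice Tiles}\label{sec:long}

Given a coset $L$, let $L^0=\{q\in L:|q|^2\le1+3\delta\}$. Call $p\in B$
\emph{generic for $L$} if
\begin{equation}\label{eq:generic}
|\ip pq|\le\delta/4\quad\text{for all }q\in L^0 .
\end{equation}
Since $R^2\ge1+3\delta$, Lemma~\ref{lem:lattice}(iii) gives $|L^0|\le e^{o(d)}$. By
Lemma~\ref{lem:caps}(i), each $q\in L^0$ violates \eqref{eq:generic} with
probability at most $2(1-\delta^2/32)^{d/2}$. So the probability that $p$ is not
generic for $L$ is negligible, uniformly in $L$.

\begin{lemma}\label{lem:long}
For any separation rule, the long threats satisfy \textup{(M1)} and \textup{(M2)}.
\end{lemma}

\begin{proof}
Let $p$ be generic for $L$, and suppose that $q\in L$ makes a long threat to $p$.
Then $n(w)=w$, so
\[
|q|^2-1\le|q|^2-|p|^2\le2\eta|w|\le2\eta(|q|+1).
\]
This gives $|q|\le1+2\eta$, so $|q|^2\le1+\delta/4$ and $q\in L^0$. By
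\eqref{eq:generic}, $|w|^2\le2+\delta/4+\delta/2<\rho^2$, a contradiction. This
proves (M1).

For (M2), change variables to $(p,w)$. By Lemma~\ref{lem:caps}(ii), only
$\rho\le|w|\le3$ contributes. Cover this range by $O(d)$ shells
$W\le|w|^2<W+1/d$ with $W\ge\rho^2$. Each shell contributes at most
\[
(\vol B)^2\Big((W+1/d)\big(1-\tfrac14W+3\eta\big)_+\Big)^{d/2}.
\]
Since $W(1-\frac14W)=1-\frac14(W-2)^2\le1-\frac14\delta^2$, the total is a
negligible multiple of $(\vol B)^2$.
\end{proof}

This is already enough for our result on tilings, which we restate.

\begin{thmB}
For every $\epsilon>0$ and all sufficiently large $d$, some finite union of cubes
tiles $\R^d$ by lattice translations and has at most $(\sqrt2+\epsilon)^d$
neighbors.
\end{thmB}

\begin{proof}
Take $R^2=1+3\delta$ and $(R')^2=1+4\delta$, and let $\A$ be the whole open ball
of radius $\rho$. All threats are long, so the rule is mild by
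Lemma~\ref{lem:long}. Let $P$ be given by Proposition~\ref{prop:cover}, with coset
representatives $p_1,\dots,p_N$.

The closed cube of side $d^{-2}$ centered at $\theta\in G$ lies in
$B(\theta,\eta)$, and hence in a cell. So from each $\Lambda$-orbit of these cubes
we can choose one cube that lies in some $C_{p_i}$. The union $K$ of the chosen
cubes tiles $\R^d$ under $\Lambda$. If $K$ meets $K+\lambda$, then some $C_{p_i}$
meets some $C_{p_j+\lambda}$, so $|p_j+\lambda-p_i|<\rho$. By
Lemma~\ref{lem:lattice}(iii), the number of such $\lambda$ is at most
\[
N^2e^{o(d)}(\rho/R)^d\le e^{o(d)}\big((1+4\delta)\sqrt{2+\delta}\,\big)^d .
\]
Taking $\delta$ small gives the result.
\end{proof}

\section{Tilted Cuts and the Nerve Model}\label{sec:short}

It remains to prove the main theorem.

\begin{thmA}
For every $\epsilon>0$ and all sufficiently large $d$, some flat $d$-torus has a
good cover by at most $(\sqrt2+\epsilon)^d$ sets, each the injective image of an
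open convex subset of $\R^d$. Hence $\ct(T^d)\le(\sqrt2+o(1))^d$.
\end{thmA}

\subsection{The Rule}
In this section we take $R^2=2+10\delta$ and $(R')^2=2+11\delta$. Let
\[
\A=\{w: |w|<\rho\text{ and }|w|<|w-\lambda|\text{ for all }
\lambda\in\Lambda\setminus\{0\}\}.
\]
This set meets each coset of $\Lambda$ at most once.

Suppose that $w\notin\A$ and $|w|<\rho$. Then some non-zero $\lambda\in\Lambda$
satisfies $|w-\lambda|\le|w|$, or equivalently
\begin{equation}\label{eq:witness}
\ip w\lambda\ge\tfrac12|\lambda|^2 .
\end{equation}
Fix an enumeration of the pairs $\{\pm\lambda\}$, and let $\lambda(w)$ be the
solution of \eqref{eq:witness} in the first pair that contains one. The map
$w\mapsto\lambda(w)$ is odd and Borel, and $|\lambda(w)|\le2|w|<3$. Define
\[
n(w)=w+\beta_{\lambda(w)}\,\lambda(w),\qquad\text{where}\quad
\beta_\lambda=\frac{\big(2+4\delta-\frac12|\lambda|^2\big)_+}{|\lambda|^2}.
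\]
Put $n(w)=w$ for $|w|\ge\rho$. Every non-zero $\lambda\in\Lambda$ has
$|\lambda|>R>\rho$, so $(\A,n)$ is a separation rule and $0\le\beta_\lambda\le1$.

\begin{remark}
The tilt is needed near the midpoint of two translates $q$ and $q-\lambda$ of one
site. Both can be much closer to this point than any other site is, and each other
cell must be separated from at least one of them. Bisector cuts would then leave
the midpoint uncovered. The next two lemmas show that $\beta_\lambda$ is large
enough to prevent this, and small enough that the cuts remove little volume.
\end{remark}

\subsection{Short Threats}

\begin{lemma}\label{lem:sup}
The short threats satisfy \textup{(M1)}.
\end{lemma}

\begin{proof}
Fix a coset $L$. We first show that, outside an event of negligible probability,
\begin{equation}\label{eq:near}
\text{every $q\in L$ with $|p-q|<\rho$ lies in $L^0$.}
\end{equation}
Only points $q\in L\setminus L^0$ with $|q|\le1+\rho<3$ can violate this. For such
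a point, put $y=|q|^2-1-\delta>2\delta$ and $f(q)=(1-y^2/(4|q|^2))_+$. By
Lemma~\ref{lem:caps}(iii), $q$ violates \eqref{eq:near} with probability at most
$f(q)^{d/2}$. We have
\[
f(q)\le1-\tfrac19\delta^2\qquad\text{and}\qquad
|q|^2f(q)=\big(\rho^2-\tfrac14(y-2)^2\big)_+\le\rho^2 .
\]
Since $\rho<R$, the sum of these probabilities is negligible by \eqref{eq:sum}.

Now let $p$ be generic for $L$ and satisfy \eqref{eq:near}. We claim that no point
of $L$ makes a short threat to $p$. Let $q\in L$ be such that $w=q-p\notin\A$ and
$|w|<\rho$. Write $\lambda=\lambda(w)$, $\beta=\beta_\lambda$, and
$\ell=|\lambda|^2$. Both $q$ and $q-\lambda$ are within distance less than $\rho$
of $p$, so both lie in $L^0$. By \eqref{eq:generic},
$|\ip p\lambda|\le\delta/2$. Together with \eqref{eq:witness}, this gives
\[
\ip q\lambda\ge\tfrac12(\ell-\delta),\qquad
|q|^2\ge\frac{(\ell-\delta)^2}{4\ell}\ge\tfrac14\ell-\tfrac12\delta,\qquad
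\ip{p+q}{\lambda}\ge\tfrac12\ell-\delta .
\]
By the definition of $\beta$, we have $\frac12\beta\ell\ge1+2\delta-\frac14\ell$.
Hence
\begin{align*}
\ip{p+q}{n(w)}&=|q|^2-|p|^2+\beta\ip{p+q}{\lambda}\\
&\ge\big(\tfrac14\ell-\tfrac12\delta\big)-1+\big(1+2\delta-\tfrac14\ell\big)-\delta
=\tfrac12\delta .
\end{align*}
As $|n(w)|\le5$, this exceeds $2\eta|n(w)|$ for large $d$. So $q$ does not
threaten $p$.
\end{proof}

\begin{lemma}\label{lem:mean}
The short threats satisfy \textup{(M2)}.
\end{lemma}

\begin{proof}
Change variables to $(p,w)$, and consider the contribution of those $w$ with
$\lambda(w)$ equal to a given $\lambda$. Put
\[
z=\tfrac14|\lambda|^2\in\big[\tfrac12,\rho^2\big),\qquad
\kappa=\beta_\lambda|\lambda|=\frac{(1+2\delta-z)_+}{\sqrt z}.
\]
Then $|n(w)-w|=\kappa$. Divide these $w$ among $O(d)$ shells
$W-1/d<|w|^2\le W$, with $z\le W\le\rho^2$. By \eqref{eq:witness} and
Lemma~\ref{lem:caps}(i), the $w$ in one shell fill a volume of at most
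$(W-z)^{d/2}\vol B$. By Lemma~\ref{lem:caps}(ii), for each of them the fraction of
threatened $p\in B$ is at most
\[
\big(1-\tfrac14W+\tfrac14\kappa^2+4/d\big)^{d/2}
=O(1)\cdot\big(1-\tfrac14W+\tfrac14\kappa^2\big)^{d/2}.
\]
The product $(W-z)(4+\kappa^2-W)$ increases with $W$ for $W\le9/4$, and
$\rho^2<9/4$. So $\lambda$ contributes at most $O(d)f(\lambda)^{d/2}(\vol B)^2$,
where
\[
f(\lambda)=\tfrac14(2+\delta-z)(2-\delta+\kappa^2).
\]
We sum over $\lambda$ using \eqref{eq:sum}. Since $|\lambda|^2=4z>R^2=2+10\delta$,
it suffices to prove that
\begin{equation}\label{eq:key}
z(2+\delta-z)(2-\delta+\kappa^2)\le2+9\delta .
\end{equation}

If $z>1+2\delta$, then $\kappa=0$ and the left side is at most $2(1+\delta/2)^2$.
Otherwise, put $a=|1-z|\le\frac12$. Then
\begin{gather*}
z(2+\delta-z)=1-a^2+\delta z\le1+2\delta-a^2,\\
\kappa^2\le2(a+2\delta)^2\le2a^2+5\delta .
\end{gather*}
So the left side of \eqref{eq:key} is at most
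\[
2(1+2\delta-a^2)(1+2\delta+a^2)\le2(1+2\delta)^2\le2+9\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta$ so that $\sqrt{2+11\delta}<\sqrt2+\epsilon$. By
Lemmas~\ref{lem:long}, \ref{lem:sup}, and \ref{lem:mean}, the rule $(\A,n)$ is
mild. Proposition~\ref{prop:cover} gives a union $P$ of at most
\[
e^{o(d)}(2+11\delta)^{d/2}\le(\sqrt2+\epsilon)^d
\]
cosets whose cells cover $\R^d$. By Lemma~\ref{lem:cells}, the cells are open and
convex, and they project injectively to a good cover of $\R^d/\Lambda$ with at
most one set for each coset. By Theorem~\ref{thm:nerve}, the nerve of this cover
is homotopy equivalent to $T^d$.
\end{proof}

\end{document}
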